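\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\begin{document}

\title{Gravitational observables of a finite region\\ and the Poincar\'e algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an energy-momentum and an angular momentum for a finite region of an asymptotically flat vacuum space-time, in general relativity and in its teleparallel equivalent. They are computed from the field in a shell around the region. They are gauge invariant, and their Hamiltonian vector fields are smooth and displace the region as a whole. Their Poisson brackets give the Poincar\'e algebra exactly, in the nonlinear theory and while radiation crosses the shell. No additional variables and no boundary conditions at finite distance are used. The energy-momentum is future causal. All ten quantities vanish if the shell is flat, and tend to the total charges for large shells. The field must be weak near and beyond the shell, but is arbitrary further in. For the Kerr solution the spin invariant is exactly $m|a|$ at finite radius.
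\end{abstract}

\noindent PACS numbers: 04.20.Cv, 04.20.Fy

\section{Introduction}

The total energy-momentum and angular momentum of an isolated gravitating system are observables. They are differentiable functions on phase space, they commute with the constraints, and their brackets give the Poincar\'e algebra \cite{RT,BM,Sz1}. It is natural to ask whether a finite part of the system has ten quantities with the same properties.

Maluf, Ulhoa, Faria and da Rocha-Neto \cite{MUFR} obtained the Poincar\'e algebra in the teleparallel equivalent of general relativity (TEGR), for the quantities
\begin{equation}
P^a=-\int_V d^3x\,\partial_i\Pi^{ai},\qquad
L^{ab}=\int_V d^3x\,(\Pi^{ai}e^b{}_i-\Pi^{bi}e^a{}_i).
\label{old}
\end{equation}
For a finite volume $V$ this result is kinematical. Both quantities change under local Lorentz transformations, so they do not commute with the constraints. The Hamiltonian vector field of $P^a$ is a distribution on the boundary of $V$, and the bracket with $L^{ab}$ multiplies it by a step function.

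Szabados \cite{Sz2} found two-surface observables with vanishing lapse, and showed that flux terms prevent the usual quasi-local Hamiltonians from closing, even for a scalar field. Closed algebras of boundary charges have since been obtained for the kinematical constraints, without the energy \cite{FLP}, and by adding embedding variables to the phase space \cite{CLP}. Tetrad gravity also has infinite-dimensional corner algebras with field-dependent brackets \cite{LO,CFT}. The quantities of Chen, Wang and Yau \cite{CWY} have good positivity and limiting properties, but we know of no Poisson algebra for them.

In this article we construct ten observables of a finite region that satisfy the Poincar\'e algebra on the ordinary physical phase space. They generate the motions of the region, have a causal energy-momentum, and tend to the total charges. To our knowledge no earlier definition has these properties together.

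The guiding idea is due to Buchholz, Doplicher and Longo \cite{BDL}, who obtained local symmetry generators in quantum field theory by transporting the global ones with a localizing map. A related splitting of the gravitational field was given at first order by Donnelly and Giddings \cite{DG}. As in Bartnik's definition of mass \cite{Ba1}, we assign to a region the total charges of an extension of it. Many vacuum extensions are known \cite{CS}. The new point is an extension map that preserves Poisson brackets.

\bigskip
Notation: $a,b,\mu,\nu$ run from 0 to 3, $i,j$ are spatial indices, and $A,B$ are indices on a sphere. The signature is $(-+++)$ and $k=1/(16\pi)$. The coordinate sphere of radius $r$ is $S_r$, and a dot is a derivative with respect to $t=\ln r$. The operators $\Delta$ and $\dv$ refer to the unit round metric $\sigma$, unless they carry a subscript. The subscripts $\le1$ and $\ge2$ select spherical harmonics. For a vector field or a one-form, the part with $\ell\le1$ is the six-dimensional conformal Killing part.

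\section{The Hamiltonian formulation and the total charges}

The TEGR has first class constraints $C^a$ and $\Gamma^{ab}$, and the latter generate the local Lorentz transformations. In the time gauge, and on the surface $\Gamma^{ab}=0$, one has \cite{Ma}
\begin{equation}
\Pi^{ai}\delta e_{ai}=\pi^{ij}\delta g_{ij},\qquad
\pi^{ij}=k\sqrt g\,(K^{ij}-g^{ij}\operatorname{tr}K),
\end{equation}
and $C^a=0$ become the usual constraints. Here $K_{ij}$ is half the derivative of $g_{ij}$ along the future unit normal. Frame independent quantities therefore have the same brackets in the TEGR and in the metric formulation. All our quantities will be functions of $(g,K)$.

Let $\Sigma$ be an oriented three-manifold without boundary, formed by a compact set and one end with coordinates $x^i$. On the end we use dimensionless fields, such as
\[
w=(g_{ij}-\delta_{ij},\,rK_{ij}),\qquad h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu},\qquad \xi^\mu/r .
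\]
We also use $w$ as a name for the whole data set. A dimensionless field $F$ defines a curve $F(t)$, namely $F(e^tx)$ restricted to the unit sphere or to a fixed compact neighbourhood of it.

Let $\iota$ be the inversion $x^\mu\to-x^\mu$. It sends $g_{ij}(x)$, $K_{ij}(x)$ and $\xi^\mu(x)$ to $g_{ij}(-x)$, $-K_{ij}(-x)$ and $-\xi^\mu(-x)$. We write $F^\pm=\frac12(F\pm\iota F)$ for the even and odd parts, and
\begin{equation}
\tilde F=e^{t/2}F^++e^{3t/2}F^-,\qquad
\|F\|_n=\max_{j\le n}\,\sup\,(1+|t|)^n|\partial^j\tilde F| .
\end{equation}
Here $\partial$ stands for derivatives in $t$ and on the compact set. The class $\A$ consists of the smooth fields for which all these norms are finite. Our phase space $\mathcal C$ is the set of smooth solutions of the vacuum constraints with $w\in\A$. It contains the data that obey the Regge--Teitelboim conditions $w=O(r^{-\gamma})$, $w^-=O(r^{-1-\gamma})$, with all derivatives, for some $\gamma>1/2$.

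We call $\Phi$ a \emph{local map} if it acts on $F(t)$ in the same way at each $t$, commutes with $\iota$, and has $\Phi(0)=0$. We also require that it be defined on a ball of some $C^n$ norm, and that for each $m$ it be $m$ times continuously differentiable from some $C^{m'}$ to $C^m$. Taylor's formula and the identity $2\Phi(F)^-=\Phi(F^++F^-)-\Phi(F^+-F^-)$ give $\Phi(F)=O(F)$ and $\Phi(F)^-=O(F^-)$. By the chain rule, local maps and their linearizations preserve $\A$. If $\Phi$ has no linear term, the same argument gives
\begin{equation}
\Phi(F)=O(F^2),\qquad \Phi(F)^-=O(FF^-),\qquad
\widetilde{\Phi(F)}=e^{-t/2}\,O(\tilde F^2).
\label{quad}
\end{equation}
The last quantity has Lipschitz constant $e^{-t/2}O(\tilde F)$ as a function of $\tilde F$.

Given a radius $R$, we choose units in which $R=1$. We call the data \emph{small} if $\|w\|_n<\varepsilon$, the supremum being taken over $r\ge1/2$. Each step below loses finitely many derivatives, so one choice of $n$ and $\varepsilon$ serves for all of them. Every element of $\mathcal C$ is small once $R$ is large enough.

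Small data have a development with $h\in\A$ in a wedge around the slice. To see this, use wave coordinates with unit initial lapse and zero initial shift. By local existence and smooth dependence on the data \cite{CB}, the solution in $U=\{|x^0|\le\frac18,\ \frac78\le r\le\frac98\}$ is a local map of the data in $\frac12\le r\le2$. The same holds at every larger scale, and the solutions agree on overlaps by uniqueness.

Tangent vectors to $\mathcal C$ are solutions of the linearized constraints in $\A$. The presymplectic form is
\begin{equation}
\Omega(X,Y)=\int_\Sigma d^3x\,(\delta_Xg_{ij}\,\delta_Y\pi^{ij}-\delta_Yg_{ij}\,\delta_X\pi^{ij}),
\end{equation}
with the angular integration done first. Let $X_\xi$ be the deformation of the data by a space-time vector $\xi$. It is a gauge transformation if $\xi/r\in\A$. An \emph{observable} is a gauge invariant function $G$ that has a smooth Hamiltonian vector field, $dG=\Omega(X_G,\cdot)$. The bracket is $\{G,G'\}=\Omega(X_G,X_{G'})$.

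For a Killing vector $\xi$ of $\eta_{\mu\nu}$, extended smoothly to the interior, let
\begin{align}
q_\xi(r)=k\oint_{S_r}dS^i\big[&\xi^0(\partial_jh_{ij}-\partial_ih_{jj})
-h_{ij}\partial_j\xi^0+h_{jj}\partial_i\xi^0\nonumber\\
&+2\xi^j(K_{ij}-\delta_{ij}K_{ll})\big].
\label{flux}
\end{align}
The total charges $Q_\xi=\lim_{r\to\infty}q_\xi(r)$ are observables, with
\begin{equation}
dQ_\xi=\Omega(X_\xi,\cdot),\qquad \{Q_\xi,Q_{\xi'}\}=Q_{[\xi,\xi']}.
\label{total}
\end{equation}

This is the result of Refs.~\cite{RT,BM}. We check that it holds in the larger class $\A$. Each surface term below is $r^2$ times a dimensionless integral that is odd under $\iota$. For a Killing vector, $\xi/r$ has even part $O(1)$ and odd part $O(1/r)$. By Eq.~(\ref{quad}), a term with two factors in $\A$ thus decays faster than any power of $t$. We call such a term negligible.

The integrand of $\Omega$ per unit $t$ is negligible. So is $\dot q_\xi$, because the constraints make it quadratic in $w$. Hence $\Omega$ and $Q_\xi$ exist. The integral for $\Omega(X_\xi,Y)$ up to $S_r$ equals the Regge--Teitelboim surface term. For a gauge vector this term is negligible, and for a Killing vector it differs from $\delta_Yq_\xi(r)$ by a negligible term. Gauge transformations therefore lie in the kernel of $\Omega$, and the first of Eqs.~(\ref{total}) holds.

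For the second, note that $X_{\xi'}$ is induced by $\delta h=\mathcal L_{\xi'}h\in\A$. The integrand of (\ref{flux}) is the Abbott--Deser two-form $\mathbf k_\xi[h]$ \cite{AD}. It is Poincar\'e covariant, and its exterior derivative is linear in the linearized Einstein tensor. Thus
\[
\oint\mathbf k_\xi[\mathcal L_{\xi'}h]=\oint\mathbf k_{[\xi,\xi']}[h]+\oint i_{\xi'}\,d\mathbf k_\xi[h].
\]
The left side tends to $dQ_\xi(X_{\xi'})$, and the last term is negligible by the vacuum equations.

\section{Round spheres as reference frames in space-time}

A finite region has an invariant meaning only if its boundary is located geometrically. We write the metric on the end as
\begin{equation}
g=N^2dr^2+q_{AB}(d\theta^A+\beta^Adr)(d\theta^B+\beta^Bdr).
\end{equation}
Let $\nu$ be the outward unit normal of $S_r$ in $\Sigma$. Let $H$ and $\hat\chi$ be the trace and the trace-free part of the second fundamental form of $S_r$. We split $K$ into $\kappa=K(\nu,\nu)$, $\alpha_A=K(\nu,\partial_A)$ and $K_{AB}=\frac12p\,q_{AB}+\hat K_{AB}$, and define
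\begin{gather}
H=\lambda\cosh\psi,\qquad p=\lambda\sinh\psi,\qquad \zeta=\alpha-d\psi,\nonumber\\
\lambda=\frac2r\,e^u,\qquad v=rNp,\qquad B=r\beta,\qquad \Xi=\hat K/r .
\label{vars}
\end{gather}
The length $\lambda$ of the mean curvature vector and the normal connection $\zeta$ depend only on the sphere in space-time. The fields $u,v,B,\zeta,\Xi$ are dimensionless and vanish for $w=0$.

We call the data \emph{adapted} if, for $r\ge1$,
\begin{gather}
q=r^2\sigma,\qquad (\dv\zeta)_{\ge2}=0,\label{g1}\\
B_{\le1}=0,\qquad v_{\le1}=0 .\label{g2}
\end{gather}
The first condition is Bartnik's quasi-spherical gauge \cite{Ba2}. The second is the time-flat condition of Bray and Jauregui \cite{BJ}, imposed modulo dipoles as for the rigid spheres of Ref.~\cite{GJK}.

\medskip
\noindent(A) \emph{Small data can be made adapted by a gauge transformation, which is unique for $r\ge1$. At small adapted data, for every tangent vector $Y$ there is a gauge vector $\upsilon$, unique for $r\ge1$, such that $Y+X_\upsilon$ preserves Eqs.~(\ref{g1}) and (\ref{g2}). It obeys $\|\upsilon/r\|_0\le C\|Y\|_{n'}$ for a fixed $n'$.}
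\medskip

We first solve Eqs.~(\ref{g1}) at one value of $t$. Let $Z$ be an embedding of the sphere in $(U,\eta+h(t))$, close to $Z_0=(0,\hat x)$. In this step $q$ denotes the metric that $Z$ induces, $\hat q$ its $\sigma$-trace-free part, and $\mathcal K$ its Gauss curvature. Consider the equations
\begin{equation}
\big(\hat q,\ \ \mathcal K_{\ge2},\ \ (\operatorname{tr}_\sigma q-2)_{\le1},\ \ (\dv\zeta)_{\ge2}\big)=0 .
\label{sph}
\end{equation}
Take $Z$ in the Sobolev space $H^s$, with $s=6$. By the Gauss equation $\mathcal K$ contains only two derivatives of $Z$. The left side therefore lies in $H^{s-1}\times H^{s-2}_{\ge2}\times\mathbb R^4\times H^{s-4}_{\ge2}$.

Near $Z_0$ these equations are equivalent to Eqs.~(\ref{g1}). Indeed they give $q=(1+\vartheta)\sigma$ with $\vartheta_{\le1}=0$. On such functions the map $\vartheta\mapsto\mathcal K_{\ge2}$ has the invertible derivative $-\frac12(\Delta+2)$, and so $\vartheta=0$.

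For $h=0$ and $\delta Z=(\tau,\rho\hat x+V)$, with $V$ tangent to the sphere, the linearization of (\ref{sph}) is
\[
\big(\widehat{\mathcal L_V\sigma},\ \ -(\Delta+2)\rho_{\ge2},\ \ (4\rho+2\dv V)_{\le1},\ \ -\tfrac12\Delta(\Delta+2)\tau\big).
\]
The four entries are isomorphisms on $V_{\ge2}$, $\rho_{\ge2}$, $\rho_{\le1}$ and $\tau_{\ge2}$, respectively. The kernel is parametrized by $\tau_{\le1}$ and $V_{\le1}$, and consists of the ten Killing vectors restricted to the sphere. Let $z$ be the projection of $Z-Z_0$ on this kernel in the Euclidean $L^2$ product. The implicit function theorem gives the small solutions as $Z=\mathcal Z(z,h)$.

The map $\mathcal Z$ commutes with rotations. Angular derivatives of $Z$ can thus be expressed through derivatives of $\mathcal Z$ along rotations of $(z,h)$, a device taken from Ref.~\cite{EM}. This gives regularity of every order on the same neighbourhood, so $\mathcal Z-Z_0$ is a local map.

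The new slice is $(r,\hat x)\mapsto r\mathcal Z(z(t),h(t))(\hat x)$, and its radial vector is $Z+\dot Z$. The tangential part of this vector is $B$. Its component along the timelike unit normal orthogonal to the mean curvature vector is $e^{-u}v/2$. The even part $z^+$ is a Lorentz generator and the odd part $z^-$ is a translation. For $h=0$ and to first order,
\[
Z+\dot Z=(Z_0+z^+)+(\dot z^++\dot z^-+z^-).
\]
The first bracket is the radial normal of the displaced sphere, and contributes to neither $B$ nor $v$. The second is a Killing vector, and is determined by its tangential and time components on the sphere. Hence Eqs.~(\ref{g2}) can be solved for $\dot z$. Since $\dot h=x^\mu\partial_\mu h$, they take the form
\begin{equation}
\dot z^+=S^+,\qquad \dot z^-=-z^-+S^-,
\label{zode}
\end{equation}
where $S$ is a local map of $(z,h)$ with no term linear in $z$.

Equivalently $\dot{\tilde z}=\frac12\tilde z+\tilde S$. A solution with bounded $\tilde z$ must satisfy
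\begin{equation}
\tilde z(t)=-\int_t^\infty e^{(t-t')/2}\,\tilde S(t')\,dt' .
\label{zint}
\end{equation}
By Eq.~(\ref{quad}) this is a contraction for small data. The Lipschitz constant decays as $e^{-t/2}$, so the fixed point inherits the rapid decay of $\tilde h$. Its derivatives are bounded by means of Eq.~(\ref{zode}). Thus $Z-Z_0\in\A$, and cutting off the displacement in $r<1$ gives a gauge transformation.

Any other displacement in $\A$ that yields adapted data is small for large $t$, and agrees there with this one. The agreement extends to $t=0$ by local uniqueness for Eqs.~(\ref{sph}) and (\ref{zode}). The linearization of $\mathcal Z$ and of Eq.~(\ref{zint}) gives the assertion about $Y$. This proves (A).

Equations (\ref{sph}) and (\ref{zode}) involve only the nearby geometry. They leave ten constants free, which fix the position and the rest frame of the spheres. Infinity is used only to choose these constants.

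\section{The solution of the constraints and the canonical variables}

For adapted data we decompose
\[
u=u_{\le1}+u_{\ge2},\qquad B=\operatorname{grad}\phi+B_c,\qquad \zeta=\zeta_{\le1}+\zeta_c ,
\]
where $\phi$, $B_c$ and $\zeta_c$ have $\ell\ge2$, and $B_c$ and $\zeta_c$ are divergence free. We set
\begin{equation}
y=(u_{\le1},\zeta_{\le1})\in\mathbb R^{10},\qquad f=(u_{\ge2},v,B_c,\zeta_c).
\end{equation}

\medskip
\noindent(B) \emph{Small adapted solutions of the constraints on $r\ge1$ are parametrized by small $y(0)\in\mathbb R^{10}$ and small $f\in\A$, which are otherwise arbitrary. The solution on an interval $0\le t<T$ depends only on $y(0)$ and on $f$ in that interval. The same holds, without smallness, for adapted tangent vectors at such a solution.}
\medskip

A parametrization by four free scalars with $\ell\ge2$ was given, in another gauge, by Chen and Klainerman \cite{CK}. We need the present variables because they are also canonical.

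Let $D=\partial_r-\mathcal L_\beta$. The scalar curvature of $g$ is
\[
\frac2{r^2}-\frac2N\,(DH+\Delta_qN)-\frac32H^2-|\hat\chi|^2 .
\]
The Hamiltonian constraint and the normal and tangential momentum constraints read
\begin{equation}
DH=N\kappa p+F_1,\qquad Dp=N\kappa H+F_2,\qquad D\alpha=d(N\kappa)+F_3,
\end{equation}
where, with products taken in the metric $q$,
\begin{align*}
F_1&=-\Delta_qN+N\big(r^{-2}-\tfrac34H^2+\tfrac14p^2-\tfrac12|\hat\chi|^2-\tfrac12|\hat K|^2-|\alpha|^2\big),\\
F_2&=N\dv_q\alpha+2\alpha\cdot dN-\tfrac12NHp-N\hat\chi\cdot\hat K,\\
F_3&=-NH\alpha-\dv_q(N\hat K)+\tfrac12(N\,dp-p\,dN).
\end{align*}
In the variables (\ref{vars}) these equations are equivalent to
\begin{gather}
\lambda D\lambda=HF_1-pF_2,\qquad
D\zeta=F_3-d\big[\lambda^{-2}(HF_2-pF_1)\big],\label{red}\\
N\kappa=D\psi-\lambda^{-2}(HF_2-pF_1).\label{kappa}
\end{gather}
Equation (\ref{kappa}) only determines $\kappa$. From $q=r^2\sigma$ we have $rNH=2-\dv B$, and therefore
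\[
N=\tfrac12e^{-u}\sqrt{(2-\dv B)^2-v^2},\qquad
\tanh\psi=\frac v{2-\dv B},\qquad
\hat\chi=-\frac{\widehat{\mathcal L_\beta q}}{2N}.
\]
Thus the only radial derivatives in Eqs.~(\ref{red}) are $\dot u$ and $\dot\zeta$. By scale invariance the equations do not contain $t$ explicitly. Their linearization at $w=0$ is
\begin{align}
2\dot u+(2-\Delta)u&=\tfrac12\Delta(\Delta+2)\phi,\nonumber\\
\dot\zeta+2\zeta+\tfrac12\,d\dv\zeta+\tfrac14\,d(\Delta+2)v&=-\dv\Xi .
\label{lin}
\end{align}

We regard Eqs.~(\ref{red}) as equations on one sphere for $(\dot y,\phi,\Xi)$, with $(y,f,\dot f)$ as parameters. For $\phi,f,\dot f\in H^{s+4}$ and $\Xi\in H^s$, they define a smooth map into $H^s\times H^{s-1}$. The operator $\Delta(\Delta+2)$ is invertible on functions with $\ell\ge2$. The divergence maps trace-free symmetric tensors isomorphically onto one-forms with $\ell\ge2$. The ten remaining components determine $\dot y$. By the implicit function theorem and rotational covariance, as in Section 3, $(\dot y,\phi,\Xi)$ is a local map of $(y,f,\dot f)$.

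The even part of $y$ consists of the monopole of $u$ and the gradient part of $\zeta_{\le1}$. The odd part consists of the dipole of $u$ and the divergence free part of $\zeta_{\le1}$. Equations (\ref{lin}) give
\begin{equation}
\dot y^+=-y^++M^+,\qquad \dot y^-=-2y^-+M^-,
\end{equation}
where $M$ is a local map of $(y,f,\dot f)$ with no linear term. Hence
\begin{equation}
\tilde y(t)=e^{-t/2}\,y(0)+\int_0^te^{-(t-t')/2}\,\tilde M(t')\,dt' .
\label{yint}
\end{equation}
As with Eq.~(\ref{zint}), this is a contraction. Its solution lies in $\A$, depends smoothly on $(y(0),f)$, and involves only smaller values of $t$. With Eq.~(\ref{kappa}), $w$ is a local map of $(y,f,\dot f,\ddot f)$, so $w\in\A$. Conversely, $(y,f)$ is a local map of $w$. Linearization gives the assertion about tangent vectors. This proves (B).

\medskip
\noindent(C) \emph{For adapted tangent vectors,}
\begin{equation}
\Omega(X,Y)=\Omega_{\rm in}(X,Y)+\int_0^\infty dt\;\varpi(\delta_X\tilde f,\delta_Y\tilde f),
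\label{darboux}
\end{equation}
\emph{where $\Omega_{\rm in}$ is the contribution of the region enclosed by $S_1$, and $\varpi$ is the constant form}
\[
\varpi(f,f')=2k\oint_\sigma\big[u_{\ge2}v'-u'_{\ge2}v+\zeta'_c(B_c)-\zeta_c(B'_c)\big].
\]

This is a nonlinear counterpart of Moncrief's reduction of the perturbation equations \cite{Mo}. The use of a hyperbolic angle in the calculation follows Kijowski \cite{Ki}. Since $\delta q=0$,
\[
\pi^{ij}\delta g_{ij}=2k\sqrt q\,\big[-p\,\delta N+\alpha(\delta\beta)\big].
\]
Put $b=NH=2/r-\dv\beta$. Then $N=b/(\lambda\cosh\psi)$ and $Np=b\tanh\psi$, so that
\begin{align*}
-p\,\delta N&=Np\,\delta u-\tanh\psi\,\delta b+b\tanh^2\psi\,\delta\psi\\
&=Np\,\delta u-\psi\,\delta b+\delta\big[b(\psi-\tanh\psi)\big].
\end{align*}
The last term does not contribute to $\Omega$. On each sphere $-\psi\,\delta b=\psi\dv\delta\beta$ integrates by parts to $-d\psi(\delta\beta)$, which turns $\alpha$ into $\zeta$. The symplectic potential per unit $t$ is therefore
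\[
2k\,e^{2t}\oint_\sigma\big[v\,\delta u+\zeta(\delta B)\big]
=2k\,e^{2t}\oint_\sigma\big[v\,\delta u_{\ge2}+\zeta_c(\delta B_c)\big],
\]
where we used Eqs.~(\ref{g1}) and (\ref{g2}). The form $\varpi$ changes sign under $\iota$, so it pairs even parts only with odd parts. Thus $e^{2t}\varpi(f,f')=\varpi(\tilde f,\tilde f')$, which proves (C).

\section{The Poincar\'e structure of a finite region}

Cutting off $f$ would give an extension of the region, but would change the brackets. We need an operator $E$ on functions of $t\ge0$ that reads only the interval $0\le t\le\ln2$ and satisfies $EE^*=1$ in $L^2(dt)$.

Let $L=\frac15\ln2$. Choose smooth functions $c$ and $s$ with $c^2+s^2=1$, such that $c=1$ for $t\le L$ and $s=1$ for $t\ge2L$. The function $W(t)=s(t-2L)\,c(t-3L)$ is supported in $[3L,5L]$ and obeys $\sum_jW(t+jL)^2=1$. Let $T_j$ be the real orthonormal trigonometric functions of period $L$, ordered by frequency. The functions $\omega_j=WT_j$ are then orthonormal on the line, as in the windowed bases of Coifman and Meyer \cite{CM}. With $\mathsf h_j$ the Hermite functions, we define
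\begin{equation}
E\varphi=c\,\varphi+s\sum_j\langle\omega_j,\varphi\rangle\,\mathsf h_j,\qquad
E^*\varphi=c\,\varphi+\sum_j\langle\mathsf h_j,s\varphi\rangle\,\omega_j .
\label{E}
\end{equation}

The Fourier coefficients of a smooth function, and the Hermite coefficients of a Schwartz function, decay faster than any power of $j$. The Schwartz norms of $\mathsf h_j$ and $\omega_j$ grow only polynomially. Both operators therefore preserve the Schwartz functions on $t\ge0$, and each Schwartz norm of $E\varphi$ is bounded by a $C^m$ norm of $\varphi$ on $[0,\ln2]$. Since $c\,\omega_j=0$ and the $\mathsf h_j$ are complete,
\begin{equation}
EE^*=c^2+s^2=1,\qquad E\varphi=E^*\varphi=\varphi\quad\hbox{for } t\le L .
\label{EE}
\end{equation}

Let $E$ act on $\tilde f$ at each point of the sphere. For small adapted data $w$ we define the extension $\E w$ as follows. Inside $S_1$ it equals $w$. Outside it is the solution given by (B) with parameters $y(0)$ and $E\tilde f$. By (B) and Eq.~(\ref{EE}) it agrees with $w$ for $t<L$, so it is a smooth adapted element of $\mathcal C$.

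We now restore $R$. Let $\mathcal U_R$ be the set of data that are gauge equivalent to data which are small and adapted at the scale $R$. By (A), every element of $\mathcal C$ lies in $\mathcal U_R$ for all large $R$. Using the adapted representative, we define
\begin{equation}
Q^R_\xi=Q_\xi\circ\E,\qquad
P^a_R=-Q^R_{\partial^a},\qquad
J^{ab}_R=-Q^R_{x^a\partial^b-x^b\partial^a}.
\label{def}
\end{equation}
Our main result is the following.

\medskip
\noindent\textbf{Theorem.} {\itshape On $\mathcal U_R$ the quantities (\ref{def}) have these properties.

(i) They are observables, and depend only on the adapted data in the shell $R\le r\le2R$.

(ii) They satisfy the Poincar\'e algebra,\footnote{The relative sign of the last two lines is fixed by the Jacobi identity, and differs from the one printed in Ref.~\cite{MUFR}.}
\begin{align}
\{P^a_R,P^b_R\}&=0,\nonumber\\
\{P^a_R,J^{bc}_R\}&=-\eta^{ab}P^c_R+\eta^{ac}P^b_R,\label{alg}\\
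\{J^{ab}_R,J^{cd}_R\}&=\eta^{ac}J^{bd}_R+\eta^{bd}J^{ac}_R-\eta^{ad}J^{bc}_R-\eta^{bc}J^{ad}_R .\nonumber
\end{align}

(iii) Inside $S_R$, $Q^R_\xi$ generates the displacement of the slice by a vector $\xi+\upsilon$. On $S_R$ the correction $\upsilon$ has relative size $O(\varepsilon)$, and it vanishes for rotations. The free data $f$ in $r\ge2R$ are unchanged.

(iv) $P^0_R\ge|\vec P_R|$. If the space-time curvature vanishes on the shell, all ten quantities vanish.

(v) Let $\epsilon$ and $\epsilon_-$ be the scale invariant $C^n$ norms of $w$ and $w^-$ on the shell. Then $Q^R_\xi-q_\xi(R)$ is $O(R\epsilon^2)$ for translations and $O(R^2\epsilon\epsilon_-)$ for Lorentz transformations. In particular $Q^R_\xi\to Q_\xi$ as $R\to\infty$.}
\medskip

We prove these statements in units $R=1$. The exterior of $\E w$ is determined by $y(0)$ and by $f$ on the shell. These are gauge invariant by the uniqueness in (A), and so is $Q^R_\xi$.

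Let $X$ be an adapted tangent vector at $\E w$. We define an adapted tangent vector $X^\flat$ at $w$. It equals $X$ inside $S_1$, and outside it has the parameters $\delta_Xy(0)$ and $E^*\delta_X\tilde f$. For $t<L$ we have $w=\E w$ and $X^\flat=X$, so $X^\flat$ is smooth. For any adapted $Y$ at $w$, Eq.~(\ref{darboux}) gives
\begin{align}
\Omega(X^\flat,Y)&=\Omega_{\rm in}(X,Y)+\int dt\;\varpi(E^*\delta_X\tilde f,\delta_Y\tilde f)\nonumber\\
&=\Omega_{\rm in}(X,Y)+\int dt\;\varpi(\delta_X\tilde f,E\,\delta_Y\tilde f)
=\Omega(X,d\E\,Y).
\label{adj}
\end{align}
Moreover $EE^*=1$ implies
\begin{equation}
d\E\,X^\flat=X .
\label{inv}
\end{equation}

At $\E w$ use (A) to form the adapted vector $\bar X_\xi=X_\xi+X_\upsilon$. It is a Hamiltonian vector of $Q_\xi$, because $X_\upsilon$ lies in the kernel of $\Omega$. By Eq.~(\ref{adj}),
\[
dQ^R_\xi(Y)=\Omega(\bar X_\xi,d\E\,Y)=\Omega(\bar X_\xi^\flat,Y)
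\]
for adapted $Y$. The first and last expressions vanish on gauge vectors, so by (A) they agree for every $Y$. Thus $\bar X_\xi^\flat$ is a smooth Hamiltonian vector field of $Q^R_\xi$, which completes (i). Equations (\ref{adj}), (\ref{inv}) and (\ref{total}) now give
\begin{equation}
\{Q^R_\xi,Q^R_{\xi'}\}=\Omega(\bar X_\xi^\flat,\bar X_{\xi'}^\flat)
=\Omega(\bar X_\xi,\bar X_{\xi'})=Q_{[\xi,\xi']}(\E w)=Q^R_{[\xi,\xi']},
\end{equation}
which is (ii).

Inside $S_1$ we have $\bar X^\flat_\xi=X_{\xi+\upsilon}$. On the end $X_\xi$ is induced by $\mathcal L_\xi h=O(\varepsilon)$, so (A) gives $\upsilon=O(\varepsilon)$. Rotations preserve Eqs.~(\ref{g1}) and (\ref{g2}) and need no correction. Finally, $E^*\varphi$ vanishes for $t\ge\ln2$. This proves (iii).

For (iv) we use the positive energy theorem in the form given by Bartnik and Chru\'sciel \cite[Theorem 11.2]{BC}. For complete, smooth, asymptotically flat vacuum data without boundary, with $\partial g$ and $K$ square integrable on the end, it gives $P^0\ge|\vec P|$. The data $\E w\in\mathcal C$ meet these hypotheses.

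Suppose next that the curvature vanishes on the shell. The shell is simply connected, so by the Gauss--Codazzi theorem its data are induced by an embedding in Minkowski space. Since the data are small, the embedding can be taken close to the standard one. By Eqs.~(\ref{sph}) and (\ref{zode}) with $h=0$, such an adapted embedding is determined by $z(0)$. The Poincar\'e images of the standard shell are adapted and attain all small values of $z(0)$. Hence $w=0$ on the shell. Then $\E w=0$ on the end, and the charges vanish.

For (v), note that the exterior of $\E w$ is a Lipschitz function of the shell data, by Eqs.~(\ref{yint}) and (\ref{E}). This function vanishes at zero and commutes with $\iota$. On $r\ge1$ we therefore have $\|\E w\|_2\le C\epsilon$ and $\|(\E w)^-\|_2\le C\epsilon_-$. Since $w$ and $\E w$ agree near $S_1$,
\[
Q^R_\xi-q_\xi(1)=\int_0^\infty dt\;\dot q_\xi[\E w].
\]
By the constraints and Eq.~(\ref{quad}), the integrand is bounded by $C\epsilon^2(1+t)^{-4}$ for translations and by $C\epsilon\epsilon_-(1+t)^{-4}$ for Lorentz transformations. Restoring the unit of length gives the factors $R$ and $R^2$. For fixed data in $\mathcal C$ we have $\epsilon=o(R^{-1/2})$ and $\epsilon_-=o(R^{-3/2})$, so both errors tend to zero. This completes the proof.

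\medskip
The ratio 2 of the radii can be replaced by any number greater than 1, with a suitable $\varepsilon$. The thickness of the shell cannot, however, be zero. Suppose that an observable depends only on the adapted data on and inside $S_R$, and let $X$ be its adapted Hamiltonian vector. Take $Y$ to vanish inside $S_R$, with $\delta_Yf$ an arbitrary function of compact support in $r>R$. Then $\Omega(X,Y)=0$, so Eq.~(\ref{darboux}) gives $\delta_Xf=0$ for $r>R$, and by continuity on $S_R$. Such an observable cannot even generate a rotation of the region, unless $f$ on $S_R$ is invariant under that rotation.

\section{The space-time of a rotating source}

The values of the quantities (\ref{def}) involve only the exterior field. We can therefore evaluate them outside any source, at every radius $R$ at which the field is small.

The standard slice of the Schwarzschild solution is adapted, with $u=\frac12\ln(1-2m/r)$ and $f=0$. Hence $\E w=w$, and
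\begin{equation}
P^a_R=(m,0,0,0),\qquad J^{ab}_R=0 .
\end{equation}

The Boyer--Lindquist slice of the Kerr solution has $w\in\A$. It is invariant under axial rotations and under $x^i\to-x^i$. Every step of the construction commutes with $O(3)$, so the adapted slice and its extension have the same symmetries. All components except $P^0_R$ and $J^{12}_R$ therefore vanish.

For the axial Killing vector $\xi$ of the extension, the momentum constraint makes $\oint\pi^{ij}\xi_j\,dS_i$ independent of the sphere. At infinity this integral gives $J^{12}_R$. On $S_R$, where the extension agrees with the Kerr data, it gives the Komar angular momentum $ma$. Thus
\begin{equation}
P^a_R=(m_R,0,0,0),\qquad J^{12}_R=ma,
\label{kerr}
\end{equation}
where the second equality is exact, and $m_R\to m$ by (v).

To first order in the rotation, the exterior of the mass shell studied in Ref.~\cite{MUFR} is the Kerr solution with $ma=J$. In that reference two frames gave $L^{(1)(2)}=0$ and $L^{(1)(2)}\cong-(4m/3r_0)J$, where $r_0$ is the radius of the source. The present definition gives the full angular momentum $J$ in every frame.

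\section{Final remarks}

We have shown that the Poincar\'e algebra, obtained in Ref.~\cite{MUFR} for the frame dependent quantities (\ref{old}), is realized by observables of a finite region. In the time gauge the linear part of the energy-momentum in Eq.~(\ref{old}) is the flux (\ref{flux}). By (v), $P^a_R$ differs from that energy-momentum only at second order in the field on the shell.

Equations (\ref{alg}) imply that
\begin{equation}
P^2=\eta_{ab}P^a_RP^b_R,\qquad \mathcal W^2=\eta^{ab}\mathcal W_a\mathcal W_b,\qquad
\hbox{with}\quad \mathcal W_a=\tfrac12\varepsilon_{abcd}P^b_RJ^{cd}_R,
\end{equation}
commute with all ten generators. These Casimir quantities are gauge invariant, and $P^2\le0$. For the Kerr solution Eq.~(\ref{kerr}) gives $-\mathcal W^2/P^2=m^2a^2$ at finite radius.

The result has three limitations. First, the region must be bounded by an adapted sphere in the weak field zone, whose position and rest frame are specified from infinity. Second, the generators depend on the choice of $E$, just as those of Ref.~\cite{BDL} depend on the choice of a splitting. By (v) this dependence starts at second order, and it disappears when $f=0$ on the shell. Third, we have established the algebra and not a global action of the group, since a large displacement may bring strong fields into the shell. It remains open whether the shell can be placed in a strong field, for instance close to a horizon.

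\end{document}
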